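\documentclass[11pt]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\title[Contact volume and Stein fillability]{A note on contact volume and Stein fillability of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oba proved that if $(\Sigma,\omega)$ is a closed integral symplectic manifold of dimension $2n\geq 4$ and $k>\int_\Sigma\omega^n$, then no contact structure on the Boothby--Wang bundle over $(\Sigma,k\omega)$ is Stein fillable.
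We give a simpler proof, based on Stokes' theorem: a Stein filling would force the contact volume $\frac1k\int_\Sigma\omega^n$ to be an integer.
\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

A Stein domain has no handles above the middle dimension.
In high dimensions this restricts the topology of its boundary, so a manifold may admit contact structures without admitting a Stein fillable one.
Circle bundles over symplectic manifolds are a natural place to look for this phenomenon.

Let $(\Sigma,\omega)$ be a closed symplectic manifold of dimension $2n$, oriented by $\omega^n$.
Assume that it is \textit{integral}, and fix a lift of $[\omega]$ to $H^2(\Sigma;\Z)$.
For an integer $k\geq 1$, we write $\pi\colon M_k\to\Sigma$ for the principal circle bundle with Euler class $-k[\omega]$, called the \textit{Boothby--Wang bundle} over $(\Sigma,k\omega)$ \cite{BW}.
It has a connection form with curvature $2\pi k\omega$.
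Dividing this form by $2\pi k$, we get a contact form $\alpha$ on $M_k$ with
\begin{equation}\label{eq: alpha}
	d\alpha=\pi^*\omega \qquad\text{and}\qquad \int_{\text{fiber}}\alpha=\frac1k .
\end{equation}

Biran \cite[Section 4.1.2]{Biran} and Bowden--Crowley--Stipsicz \cite[Problem 6.6]{BCS} asked which of these contact manifolds are Stein fillable.
Eliashberg--Kim--Polterovich \cite{EKP} ruled out the real projective spaces of odd dimension at least $5$, and Popescu-Pampu \cite{PP} extended their method to a general obstruction in the cohomology ring.
Building on this, Oba settled a question of Eliashberg with the following result.

\begin{theorem}[Oba {\cite[Theorem 1.1]{Oba}}]\label{thm: main}
Suppose that $(\Sigma,\omega)$ is a closed integral symplectic manifold of dimension $2n\geq4$ and that $k$ is an integer greater than $\int_\Sigma\omega^n$.
Then no contact structure on $M_k$ is Stein fillable.
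\end{theorem}

The purpose of this note is to give a simpler proof.
The hypothesis on $k$ says exactly that the contact volume
$$
	\int_{M_k}\alpha\wedge(d\alpha)^n=\frac1k\int_\Sigma\omega^n
$$
lies strictly between $0$ and $1$.
We cap off a filling with the disk bundle and observe that, by Stokes' theorem, this volume equals $\int\Omega^{n+1}$ for a closed $2$-form $\Omega$ with integer periods.
It is therefore an integer (Proposition~\ref{prop}).

For comparison, the proof in \cite{Oba}, which is the only earlier one we know of, studies the class $a=\pi^*[\omega]\in H^2(M_k;\Z)$.
Two applications of the Gysin sequence show that $a^n\neq0$ and that $a$ is torsion.
Poincar\'e--Lefschetz duality and the exact sequence of a pair then extend $a$ over the filling, with a separate argument when $n=2$.
The contradiction comes from the vanishing of $H^{2n}$ of the filling.
Our proof shares with this one the Morse index bound for Stein domains.
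It needs no Gysin sequence, no duality and no torsion classes, and it is the same for all $n\geq2$.

The ingredients have a history.
Capping with the disk bundle was used to study Stein fillings of Boothby--Wang manifolds by Kwon--Oba \cite{KO}, who refer to \cite[Section 6.1]{CDvK} for a similar construction.
The surjectivity on $H_2$ used below, which also appears in \cite{KO}, is the Morse-theoretic Lefschetz hyperplane theorem \cite{AF}.
Using that theorem to exclude hyperplane sections is classical in algebraic geometry; see Sommese \cite{Sommese}.
Finally, Oba \cite[Remark 2.6]{Oba} uses the identity $\int_\Sigma\Omega^n=k\int_X\Omega^{n+1}$, for a Donaldson hypersurface $\Sigma$ of degree $k$ in an integral symplectic manifold $(X,\Omega)$, to check that his theorem is compatible with \cite{Giroux}.
Our point is that an arbitrary Stein filling produces a pair $(X,\Omega)$ satisfying this identity, provided that $\Omega$ is allowed to be degenerate.
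The consistency check then becomes the whole proof.

\section{Non-Stein fillability via the contact volume}

\subsection{Stein fillable contact manifolds}\label{section: Stein}

By a \textit{Stein domain} we mean a compact complex manifold $W$ with boundary, together with a strictly plurisubharmonic function $f$ whose maximum is attained exactly on $\del W$.
A contact manifold is \textit{Stein fillable} if it is the boundary of a Stein domain, with the contact structure given by the complex tangencies; see \cite{CE}.

We need only the following standard fact (\cite{AF}, \cite[\S 7]{Milnor}, \cite{CE}).
After a small perturbation, $f$ is a Morse function, and all its critical points have index at most $m=\dim_\C W$.
Equivalently, those of $-f$ have index at least $m$.
Hence \textit{$W$ is built from a collar of $\del W$ by attaching handles of index at least $m$.}

\subsection{Proof of the main theorem}\label{section: proof}

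The theorem reduces to an integrality statement.

\begin{proposition}\label{prop}
Let $(\Sigma,\omega)$ be a closed integral symplectic manifold of dimension $2n\geq 4$, and let $k\geq1$.
Suppose that $M_k$ is the boundary of a compact manifold $W$ built from a collar of $M_k$ by attaching handles of index at least $3$.
Then $\frac1k\int_\Sigma\omega^n$ is an integer.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
A Stein filling of any contact structure on $M_k$ has complex dimension $n+1\geq3$, so Proposition~\ref{prop} applies to it.
But $0<\frac1k\int_\Sigma\omega^n<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $q\colon D\to\Sigma$ be the disk bundle bounded by $M_k$, and form the closed manifold $X=D\cup_{M_k}W$.
It is obtained from $D$ by attaching handles of index at least $3$.
Hence any orientation of $D$ extends to $X$, and every integral $2$-cycle in $X$ is homologous to one in $D$.
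We choose the orientation for which $\alpha\wedge(d\alpha)^n$ is positive on $M_k=\del W$.

Take a $1$-form $\lambda$ on $W$ which is the pull-back of $\alpha$ on a collar of the boundary, and set
$$
	\Omega=\begin{cases} q^*\omega & \text{on } D,\\ d\lambda & \text{on } W.\end{cases}
$$
Near $M_k$ both expressions are the pull-back of $\pi^*\omega=d\alpha$, so $\Omega$ is a smooth closed $2$-form on $X$.
Its periods are integers, because they can be computed in $D$, where they are periods of $\omega$.
Thus $[\Omega]$ is an integral class, and $\int_X\Omega^{n+1}\in\Z$.
On $D$ we have $\Omega^{n+1}=q^*(\omega^{n+1})=0$, so Stokes' theorem and \eqref{eq: alpha} give
\[
	\int_X\Omega^{n+1}=\int_W(d\lambda)^{n+1}=\int_{M_k}\alpha\wedge\pi^*\omega^n=\frac1k\int_\Sigma\omega^n. \qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm: main} is now complete.
We end with an example and two remarks on its scope.

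\begin{example}\label{ex: hypersurface}
Let $\Sigma=\{P=0\}\subset\CP^{n+1}$ be a smooth hypersurface of degree $k$.
Let $\omega$ be the restriction of the Fubini--Study form, normalized so that lines have area $1$.
Then $\int_\Sigma\omega^n=k$, and the normal bundle of $\Sigma$ has first Chern class $k[\omega]$.
The function $-\log(|P(z)|^2/|z|^{2k})$ is strictly plurisubharmonic off $\Sigma$, and its large sublevel sets are Stein domains bounded by $M_k$.
Here $X=\CP^{n+1}$ and the contact volume is $1$.
So the strict inequality in Theorem~\ref{thm: main} is needed in every dimension.
The case $n=k=2$ is \cite[Example 2.5]{Oba}.
\end{example}

\begin{remark}
Oba's topological statement \cite[Proposition 2.2]{Oba} assumes only that the compact manifold $W$ bounded by $M_k$ is homotopy equivalent to a CW complex of dimension at most $n+1$.
The proof above covers this case too.
Indeed, excision and duality give $H^1(X,D;\Z/2)\cong H_{2n+1}(W;\Z/2)=0$, so orientations of $D$ extend to $X$.
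They then give $H_2(X,D;\Z)\cong H^{2n}(W;\Z)=0$, so every $2$-cycle in $X$ is homologous to one in $D$.
The handles were used for nothing else.
We note that the conclusion $k\mid\int_\Sigma\omega^n$ can also be read off from Oba's argument, although it is not stated there.
\end{remark}

\begin{remark}
It matters that $\Sigma$ is a manifold, since an integral class on an orbifold can have fractional volume.
The circle action on $S^5$ with weights $(1,1,2)$ makes $S^5$ the Boothby--Wang orbibundle over the weighted projective plane $\CP(1,1,2)$, with $k=1$ and $\int\omega^2=\frac12$.
Nevertheless $S^5$ bounds a Stein ball.
Thus, when integrality is understood in orbifold cohomology, the orbibundle variant \cite[Theorem 2.7]{Oba}, as stated in the arXiv version, requires a different bound on $k$.
This does not affect Theorem~\ref{thm: main}.
\end{remark}

\end{document}
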